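\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathscr{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Cut}{Cut}

\begin{document}

\title[A short proof of Wasserstein rigidity]{A short proof of the rigidity of Wasserstein spaces over Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lenze proved that the $L^2$ Wasserstein space over a complete connected Riemannian manifold is isometrically rigid exactly when the manifold has no Euclidean factor. We give a short proof from textbook facts, based on measures with two atoms of unequal mass. The same argument yields his description of the full isometry group over any manifold other than the line, and his theorem that the Wasserstein space determines the manifold.
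\end{abstract}
\maketitle

\section{Introduction}

Consider a complete connected Riemannian manifold $(M,g)$ with distance $d$. Its \emph{Wasserstein space} $\Prob_2(M)$ consists of the Borel probability measures of finite second moment, with the metric
\[
W_2(\mu,\nu)=\Big(\inf_\pi\int_{M\times M}d^2(x,y)\,d\pi(x,y)\Big)^{1/2}.
\]
Here $\pi$ runs over the \emph{plans} from $\mu$ to $\nu$, the measures on $M\times M$ with marginals $\mu$ and $\nu$. One calls $\Prob_2(M)$ \emph{isometrically rigid} if the injective homomorphism
\[
\Isom(M)\to\Isom(\Prob_2(M)),\qquad\gamma\mapsto\gamma_\#,
\]
given by push-forward is an isomorphism.

Kloeckner \cite{Klo} discovered that rigidity fails over Euclidean space $\E^k$, because each measure can be rotated about its own barycentre. Che, Galaz-Garc\'ia, Kerin and Santos-Rodr\'iguez \cite{CGKS} carried this construction over to products with a Euclidean factor. Rigidity was proved by Bertrand and Kloeckner \cite{BK} for negatively curved Hadamard spaces, by Santos-Rodr\'iguez \cite{SR} for closed manifolds of positive curvature, and by Geh\'er, Titkos and Virosztek \cite{GTV} for tori and spheres. The general case is due to Lenze.

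\begin{introthm}[Lenze \cite{Len}]\label{main}
The Wasserstein space of a complete connected Riemannian manifold $M$ is isometrically rigid if and only if $M$ has no non-trivial Euclidean factor.
\end{introthm}

The purpose of this note is to prove Theorem~\ref{main} more simply. The argument also gives the other two theorems of \cite{Len}. For $M=N\times\E^k$ and $R\in O(k)$, let $\Psi_R$ denote the barycentre rotation by $R$, recalled in Section~\ref{ss:ot}. An isometry of $\Prob_2(M)$ is \emph{shape-preserving} if it sends each measure to a congruent one.

\begin{introthm}[Lenze \cite{Len}]\label{shape}
Suppose that $M=N\times\E^k$ is complete and connected, that $N$ has no non-trivial Euclidean factor, and that $M\not\cong\E$. Then each isometry of $\Prob_2(M)$ equals $\gamma_\#\circ\Psi_R$ for a unique pair $\gamma\in\Isom(M)$, $R\in O(k)$. Hence all isometries are shape-preserving, and
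\[
\Isom(\Prob_2(M))\cong\Isom(M)\ltimes O(k).
\]
\end{introthm}

Kloeckner \cite{Klo} constructed isometries of $\Prob_2(\E)$ that are not shape-preserving, so the line is the one manifold over which such isometries exist.

\begin{introthm}[Lenze \cite{Len}]\label{base}
Two complete connected Riemannian manifolds have isometric Wasserstein spaces precisely when they are themselves isometric.
\end{introthm}

The proof in \cite{Len} starts from Gigli's work on tangent spaces \cite{Gig} and identifies the inner tangent cone at every measure. It then characterizes the measures $\frac1n\sum_i\delta_{x_i}$ metrically. These form the orbifold $M^n/S_n$, whose isometries are lifted to $M^n$ by orbifold covering theory \cite{Lan} and classified by the uniqueness of the de~Rham decomposition \cite{EH}. The circle is taken from \cite{GTV}, and Theorem~\ref{shape} uses the representations and automorphisms of $S_n$.

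None of these tools is needed here. We work with the measures $(1-b)\delta_x+b\delta_y$ for $b<\frac12$. Their atoms are labelled by their masses, so they are parametrized by $M\times M$ itself and there is nothing to lift. The inequality of the masses is also what makes the induced isometry of $M\times M$ easy to determine.

We retain two ideas from \cite{Len}: the geodesics passing through a measure count its atoms, and the problem reduces to isometries of a power of $M$ that fix the diagonal. The action of isometries on two-point measures was already studied on the line in \cite{Klo}. The passage from these measures to all others adapts the bisector argument of \cite[Section~3]{GTV}.

\vspace{0.5em}
\noindent\textbf{Structure of the paper.}
Section~2 lists the standard facts we use. In Section~3 we study the pairs of measures having a given midpoint. In Section~4 the Borsuk--Ulam theorem shows that isometries preserve the number of atoms, and the problem is reduced to an isometry between two weighted products $M\times M$. Section~5 shows that this isometry is the identity unless $M$ carries a non-constant affine function, and proves Theorems~\ref{main} and~\ref{base}. Theorem~\ref{shape} follows in Section~6 from one further computation.

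\section{Preliminaries}

Manifolds are smooth, complete, connected and without boundary, and isometries are surjective. The theorems are trivial for a point, so the base of a Wasserstein space is assumed to have positive dimension. In a metric space, $x$ is a \emph{midpoint} of $y$ and $y'$ if $d(y,x)=d(x,y')=\frac12d(y,y')$.

We use the Borsuk--Ulam theorem \cite{Mat} in the following form. If a continuous map from a sphere about the origin of a Euclidean space $V$ to $\R^q$ never takes the same value at antipodal points, then $\dim V\le q$.

\subsection{Riemannian geometry}\label{ss:riem}

The following facts can be found in \cite{Sak}. A metric isometry between Riemannian manifolds is a smooth Riemannian isometry, and is determined by its value and differential at one point. A geodesic in a product is minimizing if and only if all its components are. The cut locus $\Cut(o)$ of a point $o$ is a closed null set. Its complement is contractible, and $d^2(\cdot,o)$ is smooth there.

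A smooth function $\ell$ is \emph{affine} if $d\ell$ is parallel. It is classical (cf.\ \cite{Inn}) that \emph{$M$ has a non-trivial Euclidean factor if and only if it carries a non-constant affine function}. Indeed, a Euclidean coordinate is affine. Conversely, scale a non-constant affine $\ell$ so that $|\nabla\ell|=1$. The flow $\theta_t$ of the parallel field $\nabla\ell$ consists of isometries and satisfies $\ell\circ\theta_t=\ell+t$, so $(x,t)\mapsto\theta_t(x)$ is an isometry $\ell^{-1}(0)\times\E\to M$.

\subsection{Optimal transport and barycentre rotations}\label{ss:ot}

Besides the fact that $W_2$ is a metric, we only need that optimal plans exist and that finitely supported measures are dense in $\Prob_2(M)$ \cite[Theorems 4.1 and 6.18]{Vil}.

We recall the construction of \cite{Klo,CGKS}. Let $M=N\times\E^k$, write $x=(x_N,x_E)$, and put $\bar\mu:=\int x_E\,d\mu(x)$. For $R\in O(k)$, let $\Psi_R(\mu)$ be the push-forward of $\mu$ under
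\[
x\mapsto\big(x_N,\ \bar\mu+R(x_E-\bar\mu)\big).
\]
This defines an action of $O(k)$ on $\Prob_2(M)$. It is isometric, because the cost of a plan $\pi$ from $\mu$ to $\nu$ equals
\[
|\bar\mu-\bar\nu|^2+\int\Big(d_N^2(x_N,y_N)+\big|(x_E-\bar\mu)-(y_E-\bar\nu)\big|^2\Big)\,d\pi(x,y),
\]
which is unchanged when both measures are rotated. Each $\Psi_R$ fixes all Dirac masses, and replaces $v$ by $Rv$ in $\frac23\delta_{(o,-v)}+\frac13\delta_{(o,2v)}$. Thus $\Psi_R$ is not of the form $\gamma_\#$ unless $R=\Id$.

\section{Local structure of the Wasserstein space}

For $\mu\in\Prob_2(M)$ and $r>0$, let
\[
I_r(\mu):=\{\nu:\ W_2(\mu,\nu)<r,\ \mu\text{ is a midpoint of $\nu$ and some $\nu'$}\}.
\]
Every isometry $\Phi$ between Wasserstein spaces maps $I_r(\mu)$ onto $I_r(\Phi(\mu))$. The two lemmas below are midpoint versions of the opening observation of \cite[Section~3]{Len} and of \cite[Proposition~3.3]{Len}. We prove both directly.

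Given positive weights $a=(a_1,\dots,a_n)$ of sum one, let $M^n_a$ be $M^n$ with the Riemannian metric $a_1g\oplus\dots\oplus a_ng$. Its distance is given by $d_a^2(x,y)=\sum_ia_id^2(x_i,y_i)$. Set
\[
J_a:M^n_a\to\Prob_2(M),\qquad J_a(x):=\sum_ia_i\delta_{x_i}.
\]

\begin{lemma}[Discrete midpoints]\label{discrete}
If $x\in M^n_a$ has distinct entries and $r$ is small enough, then $J_a$ maps the ball $B_r(x)$ isometrically onto $I_r(J_a(x))$.
\end{lemma}

\begin{proof}
Put $\mu:=J_a(x)$. For small $r$, any $y,z\in B_r(x)$ satisfy $d(y_i,z_i)\le d(y_i,z_j)$ for all $i,j$. Sending each $y_i$ to $z_i$ is then optimal, so $J_a$ preserves distances on $B_r(x)$. Also for small $r$, the point $x$ is a midpoint of any $y\in B_r(x)$ and its geodesic reflection in $x$. Hence $J_a(B_r(x))\subset I_r(\mu)$.

Conversely, let $\mu$ be a midpoint of $\nu$ and $\nu'$, with $s:=W_2(\mu,\nu)<r$. Write optimal plans from $\mu$ to $\nu$ and to $\nu'$ as $\sum_ia_i\delta_{x_i}\otimes\nu_i$ and $\sum_ia_i\delta_{x_i}\otimes\nu_i'$. The plan $\sum_ia_i\nu_i\otimes\nu_i'$ gives
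\begin{align*}
4s^2=W_2^2(\nu,\nu')&\le\sum_ia_i\iint d^2(y,y')\,d\nu_i(y)\,d\nu_i'(y')\\
&\le\sum_ia_i\iint\big(2d^2(y,x_i)+2d^2(x_i,y')\big)\,d\nu_i(y)\,d\nu_i'(y')=4s^2.
\end{align*}
Equality forces $x_i$ to be a midpoint of every $y\in\supp\nu_i$ and $y'\in\supp\nu_i'$. Fix such a $y'$ and a geodesic $c$ that is minimizing from $c(0)=y'$ to $c(1)=x_i$. Shortest paths have no corners, so every such $y$ equals $c(2)$. Thus each $\nu_i$ is a Dirac mass $\delta_{y_i}$, and $\nu=J_a(y_1,\dots,y_n)$ with $\sum_ia_id^2(x_i,y_i)=s^2<r^2$.
\end{proof}

For $\varphi\in C_c^\infty(M)$ write $T_\varphi(x):=\exp_x\nabla\varphi(x)$ and $\mu_\varphi:=(T_\varphi)_\#\mu$.

\begin{lemma}[Arbitrary midpoints]\label{gradient}
Let $K\subset M$ be compact. If $\varphi\in C^\infty_c(M)$ is supported in $K$ and sufficiently $C^2$-small, then every $\mu\in\Prob_2(M)$ is a midpoint of $\mu_\varphi$ and $\mu_{-\varphi}$, and
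\[
W_2(\mu_\varphi,\mu_{-\varphi})=2\|\nabla\varphi\|_{L^2(\mu)}.
\]
\end{lemma}

\begin{proof}
Consider the bounded, upper semicontinuous functions
\[
H_\pm(y):=\inf_{z\in M}\big(\tfrac12d^2(z,y)\pm\varphi(z)\big).
\]
We first check, by the usual convexity argument (cf.\ \cite[Theorem~13.5]{Vil}), that
\begin{equation}\label{eq:H}
H_\pm(T_{\pm\varphi}(x))=\tfrac12|\nabla\varphi(x)|^2\pm\varphi(x)\qquad(x\in M).
\end{equation}
It suffices to treat the plus sign. Choose $\rho\in(0,1)$ such that, whenever $d(y,K)\le1$, the ball $B_\rho(y)$ is a convex normal ball on which $\frac12d^2(\cdot,y)$ has Hessian at least $\frac12g$. Assume $|\varphi|,|\nabla\varphi|,|\nabla^2\varphi|\le\rho^2/4$. Let $y:=T_\varphi(x)$, so that $x\in B_\rho(y)$, and let $\psi:=\frac12d^2(\cdot,y)+\varphi$. Outside $B_\rho(y)$ we have $\psi\ge\rho^2/4\ge\psi(y)$, so $H_+(y)$ is the infimum of $\psi$ on this ball. If the ball misses $K$, both sides of \eqref{eq:H} vanish. Otherwise $\psi$ is convex on the ball, $d(x,y)=|\nabla\varphi(x)|$, and $\frac12d^2(\cdot,y)$ has gradient $-\nabla\varphi(x)$ at $x$. So $x$ is a critical point of $\psi$, hence a minimum, and \eqref{eq:H} follows.

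Taking for $z$ a midpoint of $y$ and $y'$ shows that $H_+(y)+H_-(y')\le\frac14d^2(y,y')$. Integrate this against an optimal plan from $\mu_\varphi$ to $\mu_{-\varphi}$. By \eqref{eq:H},
\[
\|\nabla\varphi\|^2_{L^2(\mu)}=\int H_+\,d\mu_\varphi+\int H_-\,d\mu_{-\varphi}\le\tfrac14W_2^2(\mu_\varphi,\mu_{-\varphi}).
\]
The maps $T_{\pm\varphi}$ also give $W_2(\mu,\mu_{\pm\varphi})\le\|\nabla\varphi\|_{L^2(\mu)}$. By the triangle inequality, these three estimates are equalities.
\end{proof}

\section{Preservation of two-point measures}

The next statement is \cite[Theorem~4.1]{Len}. Our proof replaces the computation of tangent cones by the Borsuk--Ulam theorem.

\begin{theorem}\label{atoms}
For every $n\ge1$, an isometry $\Phi:\Prob_2(M)\to\Prob_2(N)$ restricts to a bijection between the sets of measures whose support has exactly $n$ points.
\end{theorem}

\begin{proof}
Let $|\supp\mu|=n$ and $\nu:=\Phi(\mu)$. By Lemma~\ref{discrete}, for small $r$ the set $I_r(\nu)=\Phi(I_r(\mu))$ is homeomorphic to a ball in $\R^{n\dim M}$.

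Take any distinct points $z_1,\dots,z_j\in\supp\nu$. Choose a subspace $V\subset C_c^\infty(N)$ that $\varphi\mapsto(\nabla\varphi(z_1),\dots,\nabla\varphi(z_j))$ maps isomorphically onto $\bigoplus_iT_{z_i}N$. Then $\|\nabla\varphi\|_{L^2(\nu)}$ is a Euclidean norm on $V$. The map $\varphi\mapsto\nu_\varphi$ is continuous on $V$, since $W_2(\nu_\varphi,\nu_\psi)\le\sup_x d(T_\varphi(x),T_\psi(x))$. By Lemma~\ref{gradient} it sends a small sphere about the origin into $I_r(\nu)$, and $\nu_\varphi\ne\nu_{-\varphi}$ on that sphere. The Borsuk--Ulam theorem gives $j\dim N=\dim V\le n\dim M$. Thus
\[
|\supp\Phi(\mu)|\cdot\dim N\le|\supp\mu|\cdot\dim M.
\]
A Dirac mass $\mu$ gives $\dim N\le\dim M$, and by symmetry the dimensions agree. So neither $\Phi$ nor $\Phi^{-1}$ increases the size of a finite support.
\end{proof}

For $b\in(0,\frac12]$ we write $M^2_b$, $d_b$, $J_b$ for the objects belonging to the weights $(1-b,b)$. Thus $J_b(x,y)=(1-b)\delta_x+b\delta_y$. Let $D\subset M^2$ be the diagonal. If $M\not\cong\E$, then $M^2\setminus D$ is connected: either $D$ has codimension at least two, or $M$ is a circle and $M^2\setminus D$ is an annulus.

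\begin{proposition}\label{induced}
Let $M\not\cong\E$, and let $\Phi\in\Isom(\Prob_2(M))$ fix all Dirac masses. For every $b\in(0,\frac12)$, with at most one exception, there are $b'\in(0,\frac12)$ and an isometry $F:M^2_b\to M^2_{b'}$ fixing $D$ pointwise such that
\[
\Phi\circ J_b=J_{b'}\circ F.
\]
\end{proposition}

\begin{proof}
The sets $\Sigma_b:=J_b(M^2\setminus D)$, $b\in(0,\frac12]$, partition the measures with two-point support. For $p\notin D$, Theorem~\ref{atoms} gives $\Phi(J_b(p))=J_{b'}(p')$ with $b'\in(0,\frac12]$ and $p'\notin D$. By Lemma~\ref{discrete}, for small $r$,
\begin{equation}\label{eq:balls}
\Phi\big(J_b(B_r(p))\big)=J_{b'}(B_r(p')),
\end{equation}
and $J_b$, $J_{b'}$ preserve distances on these balls. Hence $b'$ is locally constant in $p$, and therefore constant. The same applies to $\Phi^{-1}$, so $\Phi$ permutes the sets $\Sigma_b$. In particular $b'=\frac12$ for only one $b$.

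Suppose now that $b,b'<\frac12$. Then $J_b$ and $J_{b'}$ are injective on all of $M^2$, so $F:=J_{b'}^{-1}\circ\Phi\circ J_b$ is a bijection of $M^2$ fixing $D$ pointwise. By \eqref{eq:balls} it is a local isometry off $D$. It also preserves the distance to each point of $D$, because $d_b(p,(z,z))=W_2(J_b(p),\delta_z)$.

Join $p,q\in M^2_b$ by a minimizing geodesic. If it avoids $D$, then $F$ preserves its length. If it meets $D$ at $e$, then
\[
d_{b'}(F(p),e)+d_{b'}(e,F(q))=d_b(p,e)+d_b(e,q)=d_b(p,q).
\]
In both cases $d_{b'}(F(p),F(q))\le d_b(p,q)$. The same holds for $F^{-1}$, so $F$ is an isometry.
\end{proof}

Two-point measures in turn control all others.

\begin{lemma}\label{determine}
If $\Phi\in\Isom(\Prob_2(M))$ satisfies $\Phi\circ J_b=J_b$ for a dense set of $b\in(0,\frac12)$, then $\Phi=\Id$.
\end{lemma}

\begin{proof}
By continuity, $\Phi$ fixes every measure supported on at most two points. By density, it suffices to show that $\Phi$ fixes each finitely supported $\mu$. The set $S:=\supp\mu\cup\supp\Phi(\mu)$ is finite by Theorem~\ref{atoms}.

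There are $x,y\in M$ for which $h:=d^2(y,\cdot)-d^2(x,\cdot)$ is injective on $S$. To find them, take $x$ outside the cut loci of the points of $S$. For $z\in S$, the gradient of $d^2(\cdot,z)$ at $x$ is $-2u_z$, where $\exp_xu_z=z$. The $u_z$ are distinct, so for some $v\in T_xM$ the numbers $\langle u_z,v\rangle$ are distinct. For $y=\exp_x(sv)$ and small $s>0$, so are the numbers $h(z)=-2s\langle u_z,v\rangle+o(s)$.

Let $\sigma$ be a probability measure on $S$ and $t\in[0,1]$. A plan from $\sigma$ to $(1-t)\delta_x+t\delta_y$ is determined by the part $\tau$ of $\sigma$ that it sends to $y$, so
\[
W_2^2\big(\sigma,(1-t)\delta_x+t\delta_y\big)=W_2^2(\sigma,\delta_x)+\min_{0\le\tau\le\sigma,\ \tau(S)=t}\int h\,d\tau.
\]
The minimum is attained by using up the atoms in order of increasing $h$. As a function of $t$ it is therefore piecewise linear, with slope $h(z)$ on an interval of length exactly $\sigma(\{z\})$. This function determines $\sigma$. The left side is the same for $\sigma=\mu$ and $\sigma=\Phi(\mu)$, so $\Phi(\mu)=\mu$.
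\end{proof}

\section{Weighted products and the proofs of Theorems A and C}

\begin{proof}[Proof of Theorem~\ref{base}]
An isometry $M\to N$ induces an isometry of Wasserstein spaces by push-forward. Conversely, by Theorem~\ref{atoms} an isometry $\Phi:\Prob_2(M)\to\Prob_2(N)$ satisfies $\Phi(\delta_x)=\delta_{\gamma(x)}$ for a bijection $\gamma:M\to N$. Since $W_2(\delta_x,\delta_y)=d(x,y)$, this bijection is an isometry.
\end{proof}

The absence of a Euclidean factor enters through the following lemma.

\begin{lemma}\label{product}
Let $M$ have positive dimension and no non-trivial Euclidean factor, and let $b,b'\in(0,\frac12)$. If an isometry $F:M^2_b\to M^2_{b'}$ fixes $D$ pointwise, then $b=b'$ and $F=\Id$.
\end{lemma}

\begin{proof}
Let $f:=\mathrm{pr}_1\circ F:M^2\to M$. Fix $o\in M$ and a vector $w\in T_oM$ shorter than the injectivity radius at $o$. Define a one-form on $M$ by
\[
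\omega_x(u):=\big\langle df_{(x,o)}(u,0),\,df_{(x,o)}(0,w)\big\rangle,\qquad u\in T_xM.
\]
The tensor $\mathrm{pr}_1^*g$ is parallel on $M^2_{b'}$, so its pull-back $f^*g$ under the isometry $F$ is parallel on $M^2_b$. The field $(0,w)$ is parallel along the totally geodesic slice $M\times\{o\}$. Hence $\omega$ is parallel, and in particular closed.

We claim that $\omega$ is the differential of the locally Lipschitz function
\[
\ell(x):=\tfrac14d^2\big(o,f(x,\exp_ow)\big)-\tfrac14d^2\big(o,f(x,\exp_o(-w))\big).
\]
Let $c:[0,1]\to M$ be a minimizing geodesic from $o$ to $x$, with $c'(0)=u$. The two geodesics $t\mapsto(c(t),\exp_o(\pm tw))$ are minimizing. So are their images under $F$, and hence their images under $f$, which start at $f(o,o)=o$. Therefore
\[
\ell(x)=\tfrac14|df_{(o,o)}(u,w)|^2-\tfrac14|df_{(o,o)}(u,-w)|^2=\omega_o(u)=\int_c\omega,
\]
where the last step uses that $\omega(c')$ is constant. On the contractible set $M\setminus\Cut(o)$ the closed form $\omega$ has a primitive vanishing at $o$, and this formula identifies it with $\ell$. So $d\ell=\omega$ almost everywhere. Near any point of $M$, the difference of $\ell$ and a local primitive of $\omega$ is then Lipschitz with derivative zero almost everywhere, hence constant. This proves the claim.

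Thus $\ell$ is affine. By Section~\ref{ss:riem} it is constant, so $\omega=0$.

The rest is linear algebra at $(o,o)$. Write $dF(0,w)=(Pw,Qw)$ with endomorphisms $P,Q$ of $T_oM$. Since $dF$ preserves norms,
\begin{equation}\label{eq:norm}
(1-b')|Pw|^2+b'|Qw|^2=b|w|^2.
\end{equation}
As $b<\frac12<1-b'$, we have $\|P\|<1$, so $\Id-P$ is surjective. Since $dF(u,u)=(u,u)$, we have $df(u,0)=u-Pu$. The vanishing of $\omega_o$ for all short $w$ therefore says that $\langle u-Pu,Pw\rangle=0$ for all $u,w$. Hence $P=0$.

Finally, $dF$ preserves the inner product of $(0,w)$ and $(u,u)$, which gives $b'Q=b\Id$. Then \eqref{eq:norm} yields $b=b'$ and $Q=\Id$. So $dF_{(o,o)}=\Id$, and $F=\Id$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Non-rigidity.} If $M=N\times\E^k$ with $k\ge1$, then by Section~\ref{ss:ot} the isometry $\Psi_{-\Id}$ is not a push-forward.

\emph{Rigidity.} Let $M$ have no non-trivial Euclidean factor, and let $\Phi$ be an isometry of $\Prob_2(M)$. As in the proof of Theorem~\ref{base}, there is $\gamma\in\Isom(M)$ such that $\Phi_0:=\gamma_\#^{-1}\circ\Phi$ fixes all Dirac masses. By Proposition~\ref{induced} and Lemma~\ref{product}, $\Phi_0\circ J_b=J_b$ for all but at most one $b\in(0,\frac12)$. Lemma~\ref{determine} gives $\Phi_0=\Id$, that is, $\Phi=\gamma_\#$.
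\end{proof}

\begin{remark}
Lemma~\ref{product} is false for $b=b'=\frac12$, as the map $(x,y)\mapsto(y,x)$ shows. We reach the measures with two equal masses only by continuity.
\end{remark}

\section{Shape preservation in the presence of a Euclidean factor}

Suppose that $N$ carries only constant affine functions. Then the gradients of the affine functions on $N\times\E^k$ span exactly the tangent spaces of the Euclidean slices. An isometry between two products of this kind preserves this distribution and its orthogonal complement. It therefore \emph{splits} into an isometry of the first factors and an isometry of the Euclidean factors.

\begin{proof}[Proof of Theorem~\ref{shape}]
By Theorem~\ref{main} we may assume $k\ge1$. Let $\Phi$ be an isometry of $\Prob_2(M)$. After composing with a push-forward, we may assume that $\Phi$ fixes all Dirac masses. We show that then $\Phi=\Psi_R$ for some $R$. Below, $b$ and $c$ range over the non-exceptional weights of Proposition~\ref{induced}.

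\emph{A fixed weight.} Let $F:M^2_b\to M^2_{b'}$ be the isometry induced by $\Phi$. An affine function on a weighted product $N\times N$ is constant on all slices, hence constant. So $F$ splits as $F_N\times F_E$, and both parts fix their diagonals. We have $F_N=\Id$ by Lemma~\ref{product}, or trivially if $N$ is a point. On $(\E^k)^2_b$ use the coordinates
\[
m=(1-b)x+by,\qquad v=\sqrt{b(1-b)}\,(y-x),
\]
and likewise for $b'$. In these coordinates the metric is the standard one and the diagonal is $\{v=0\}$. Hence $F_E(m,v)=(m,R_bv)$ for some $R_b\in O(k)$.

\emph{Comparison of weights.} Fix $o\in N$. For a unit vector $v\in\E^k$, let $\mu_{b,v}$ be the two-point measure on $\{o\}\times\E^k$ with coordinates $(0,v)$. It has mass $1-b$ at $-\sqrt{b/(1-b)}\,v$ and mass $b$ at $\sqrt{(1-b)/b}\,v$, and
\[
\Phi(\mu_{b,v})=\mu_{b',R_bv}.
\]
For any $0<s\le t<\frac12$, a plan from $\mu_{s,v}$ to $\mu_{t,w}$ is determined by the mass $\theta\in[0,s]$ that it moves between the two lighter atoms. Its cost is
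\begin{equation}\label{eq:cost}
2-\frac{2(\theta-st)\,\langle v,w\rangle}{\sqrt{s(1-s)\,t(1-t)}}.
\end{equation}
In particular $W_2^2(\mu_{s,v},\mu_{s,-v})=2-2s/(1-s)$. This number determines $s$, and $\Phi$ preserves distances, so $b'=b$.

Next, $\theta-st$ ranges over $[-st,s(1-t)]$, and $st<s(1-t)$. For fixed $s$ and $t$, the cost \eqref{eq:cost} is therefore smallest exactly when $\theta=s$ and $v=w$. Thus the pairs of unit vectors minimizing $W_2(\mu_{b,v},\mu_{c,w})$ are those with $v=w$. Applying $\Phi$ to such a pair gives $R_bv=R_cv$, so $R:=R_b$ does not depend on $b$.

\emph{Conclusion.} We have shown that $\Phi\circ J_b=\Psi_R\circ J_b$ for all non-exceptional $b$. By Lemma~\ref{determine}, $\Psi_R^{-1}\circ\Phi=\Id$.

So every isometry of $\Prob_2(M)$ has the form $\gamma_\#\circ\Psi_R$, and is in particular shape-preserving. Its action on Dirac masses determines $\gamma$, and then $R$ is unique by Section~\ref{ss:ot}. Each $\gamma\in\Isom(M)$ splits, and if $A\in O(k)$ is the linear part of its Euclidean component, then $\gamma_\#\circ\Psi_R\circ\gamma_\#^{-1}=\Psi_{ARA^{-1}}$. This gives the semidirect product.
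\end{proof}

\begin{remark}
The assumption $M\not\cong\E$ was used only to know that $M^2\setminus D$ is connected. On the line the lighter atom lies either to the left or to the right of the heavier one, and an isometry may change the weights differently in the two cases.
\end{remark}

\end{document}
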